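\documentclass[11pt]{amsart}
\usepackage{amssymb, array, geometry, enumitem, hyperref}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\saw}[1]{(\!(#1)\!)}
\newcommand{\fl}[1]{\langle #1\rangle}
\newcommand{\pA}{\mathsf A}
\newcommand{\pB}{\mathsf B}
\newcommand{\pC}{\mathsf C}
\newcommand{\pD}{\mathsf D}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{consthm}[thm]{Construction-Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[The minimal volume in rank one]{The minimal volume of rank one stable surfaces via the first nonzero plurigenus}
\author{Claude}
\date{Autonomous unpublished manuscript}

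\begin{abstract}
J.~Liu and W.~Liu proved that a stable surface of Picard number one has volume at least $1/6351$, with equality for exactly one surface. Their treatment of the klt case rests on computer enumerations. We give a proof of that case which can be checked by hand. A twisted logarithmic one-form shows that a surface of volume at most $1/6351$ has exactly two singular points that are not Du Val. Riemann--Roch then produces a pluricanonical curve of degree at most $19$, and this curve determines the surface.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are defined over $\mathbb C$. Following \cite{LL26}, we call a projective surface \emph{stable of rank one} if it is semi-log canonical, has ample canonical class, and has Picard number one. We write $P_k:=h^0(X,kK_X)$ for the plurigenera of a normal projective surface $X$.

\subsection{Background and earlier work}

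Three lines of work lead to the theorem considered here.

\smallskip

\noindent\textit{(a) General lower bounds.} The volumes of stable surfaces have a positive minimum by Alexeev \cite{Ale94}. Alexeev--Mori \cite{AM04} gave an explicit but very small lower bound; see also Koll\'ar \cite{Kol94}. The minimum is expected to be $1/48983$, and this is still open (cf.\ \cite[\S1]{LSh26}).

\smallskip

\noindent\textit{(b) The rank one conjecture.} Alexeev and W.~Liu found a surface of rank one and volume $1/6351$ \cite[Theorem~8.2]{AL19a}. They showed that this value is optimal among the rank one surfaces obtained from four lines in the plane \cite{AL19b}.

\smallskip

\noindent\textit{(c) The solution by J.~Liu and W.~Liu.} The proof in \cite{LL26}, which is the only one we know of, distinguishes small and large minimal log discrepancies. For small ones it extends, by computer, a classification of log Calabi--Yau pairs from \cite{LS23}, and it uses classifications of Shokurov and Abe. For large ones it enumerates baskets of singularities. About $130{,}000$ baskets pass the first two filters, five further filters leave one, and the last basket is removed by a geometric argument.

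\smallskip

Our purpose is to give a simpler proof of their result.

\begin{thm}[{\cite[Theorem~1.1]{LL26}}]\label{thm:main}
Every stable surface $X$ of rank one satisfies
\[
K_X^2\geq\frac1{6351}.
\]
Up to isomorphism, equality holds for exactly one surface, and that surface is klt.
\end{thm}

As in \cite{LL26}, the surfaces that are not klt are covered by earlier and much larger bounds (Theorem~\ref{thm:nonklt}). For klt surfaces we use only vanishing theorems, log canonical models, and the local structure of log canonical singularities. We use no result of \cite{LL26}, no classification of del Pezzo surfaces or complements, and no computer. Some case distinctions remain, and all of them are written out. The extremal surface is recovered in Example~\ref{ex:6351}.

\subsection{Two singular points and a small plurigenus}

The following two statements replace the enumeration of baskets.

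\begin{thm}[Corollary~\ref{cor:P4} and Theorem~\ref{thm:two}]\label{thm:intro-two}
Let $X$ be a klt stable surface of rank one with $K_X^2\leq 1/6351$. Then $P_1=\dots=P_4=0$, and exactly two singular points of $X$ are not Du Val.
\end{thm}

\begin{thm}[Theorem~\ref{thm:nonvanishing}]\label{thm:intro-19}
For such a surface, $P_m>0$ for some $1\leq m\leq 19$.
\end{thm}

Theorem~\ref{thm:intro-two} already disposes of the last $252$ baskets of \cite{LL26}. Each of the $251$ baskets tabulated there has $P_2>0$ or $P_3>0$, and the residual one has three points that are not Du Val.

\subsection{Outline of the proof and sources of the ideas}

In \S\ref{sec:pair} we attach to an effective divisor on $X$ the log canonical model $(T,S)$ of its complement. Adjunction on $S$ gives $P_1=\dots=P_4=0$. If three points of $X$ are not Du Val, then Riemann--Roch yields a logarithmic one-form twisted by the canonical class. Counting its zeros gives a contradiction (\S\ref{sec:two}).

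If the two remaining points are cyclic, then $P_{k+1}-P_k$ is essentially $k-2-\sum_{i=1}^4\lfloor k\beta_i\rfloor$, where the $-\beta_i$ are the discrepancies at the four ends of the two chains. This expression cannot vanish for long, and non-cyclic points behave similarly (\S\ref{sec:nonvanishing}). Let $P_m$ be the first nonzero plurigenus. We exclude $m\geq15$ in \S\ref{sec:large}. For $m\leq 14$ the curve $S$ is a $\PP^1$ through three singular points, and the problem reduces to a table with four rows (\S\ref{sec:small}). Uniqueness is proved in \S\ref{sec:proof}.

Several ingredients are borrowed. Testing a hypothetical surface against its plurigenera is the main idea of \cite{LL26}, and Lemma~\ref{lem:volume} is a variant of the extraction and contraction formula in \cite[\S4]{LL26}. Bounding $(K_T+S)^2$ by adjunction on $S$ is the method of \cite{Kol94,LS23,LL23}. Lemma~\ref{lem:saw} is a first-difference form of singular Riemann--Roch \cite{Bla95}; for related computations with Dedekind sums see \cite{UY16}. Locating singularities from the first few plurigenera follows the approach of Chen--Chen to threefolds \cite{CC10}. The Euler characteristic in Lemma~\ref{lem:forms} is familiar from \cite{FZ94}, and the vanishing in Construction-Theorem~\ref{ct:pair}(5) is modelled on the unobstructedness of del Pezzo surfaces in \cite{HP10}.

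\section{Preliminaries}

Our terminology for singularities of pairs is that of \cite{KM98}, and $a(E,X,\Delta)$ denotes the log discrepancy.

\subsection{Notation}\label{ss:notation}

From \S\ref{sec:pair} to \S\ref{sec:small}, $X$ is a klt stable surface of rank one with
\[
v:=K_X^2\leq 1/6351 .
\]
\begin{itemize}
\item $f\colon Y\to X$ is the minimal resolution, $D=\sum E_i$ is its reduced exceptional divisor, and $f^*K_X=K_Y+B$ with $B=\sum b_iE_i$.
\item $a_i:=1-b_i$ and $e_i:=-E_i^2$, and $d_i$ is the number of neighbours of $E_i$. A \emph{tip} is a component with $d_i\leq 1$.
\item A singular point is \emph{essential} if it is not Du Val, and $s$ is the number of essential points. We have $0<b_i<1$ over essential points and $b_i=0$ over the others.
\item $\saw{t}:=t-\lfloor t\rfloor-\frac12$ for $t\notin\ZZ$, and $\saw t:=0$ for $t\in\ZZ$. We put $\fl t:=t-\frac12-\saw t$. This is $\lfloor t\rfloor$ for $t\notin\ZZ$ and $t-\frac12$ for $t\in\ZZ$.
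\item For an essential point $x$, with sums over the curves above $x$,
\[
\sigma_x:=\sum(2-d_i)b_i,\qquad g_x(k):=\sum(2-d_i)\fl{kb_i}.
\]
\end{itemize}
Over $x$ we have $\sigma_x=-B\cdot(K_Y+D)=K_Y\cdot(D-B)=\sum(e_i-2)a_i>0$.

\subsection{Quoted results}

We freely use Kawamata--Viehweg vanishing, Zariski decomposition, and the existence of log canonical models of surfaces \cite{Fuj12}. We also use the following.

\begin{thm}[{\cite[Theorem~1.1 and Corollary~3.6]{LL23}}]\label{thm:nonklt}
A non-normal stable surface has $K^2\geq 1/462$. A normal stable surface that is not klt has $K^2\geq1/825$.
\end{thm}

\begin{thm}[Bogomolov--Sommese vanishing, {\cite[Theorem~7.2]{GKKP11}}]\label{thm:BS}
Let $(T,S)$ be a projective lc surface pair with $S$ reduced, and let $A$ be a $\QQ$-Cartier Weil divisor. If there is a nonzero map $\OO_T(A)\to\Omega^{[1]}_T(\log S)$, then $A$ is not big.
\end{thm}

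\begin{thm}[{\cite[Theorem~4.15]{KM98}, \cite[\S3.3]{Kol13}}]\label{thm:adj}
Let $(T,S)$ be an lc surface pair with $S$ reduced, and let $z\in S$. Then $T$ is klt at $z$, and the preimage of $S$ on the minimal resolution has normal crossings. One of the following holds.
\begin{enumerate}
\item The pair is plt at $z$. Then $S$ is smooth at $z$, and $z$ is a cyclic quotient point of some order $r\geq1$, whose exceptional chain meets the strict transform of $S$ at one end. The different has coefficient $1-1/r$.
\item $S$ has a node at $z$, and $K_T+S$ is Cartier there. The different has coefficient $1$ on each branch.
\item $S$ is smooth and $T$ is singular at $z$, and $2(K_T+S)$ is Cartier there. The different has coefficient $1$.
\end{enumerate}
\end{thm}

In particular, if $K_T+S$ has positive degree on a complete component of $S$, then this degree is at least $1/42$. It is at least $1/24$ unless the component is a $\PP^1$ whose different has coefficients $\frac12,\frac23,\frac67$.

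\begin{thm}[{\cite{Art62,Art66}}]\label{thm:artin}
On a resolution of a projective surface with rational singularities, every nonzero effective exceptional divisor $U$ satisfies $U^2+K\cdot U\leq-2$. Any set of exceptional curves can be contracted to give a $\QQ$-factorial projective surface.
\end{thm}

By Zariski's main theorem, a birational map of normal projective surfaces whose inverse contracts no curve is a morphism.

\subsection{Chains and forks}

For a chain $E_1,\dots,E_n$ put
\[
r:=\det[e_1,\dots,e_n],\qquad u_i:=\det[e_1,\dots,e_{i-1}],\qquad u_i':=\det[e_{i+1},\dots,e_n],
\]
where $\det$ is the determinant of the negative of the intersection matrix. The inverse of that matrix has entries $u_iu_j'/r$ for $i\leq j$, and $u_1'u_n\equiv1\pmod r$. If the chain resolves a cyclic quotient point, then $a_i=(u_i+u_i')/r$.

The log discrepancies satisfy $a_{i-1}+a_{i+1}=e_ia_i$ with $a_0=1$. Hence over a cyclic point the sequence $b_i$ is concave, and its two end values have the same denominator. Suppose instead that $E_1$ is a tip of a larger graph and that the chain is attached to the rest only by a neighbour $E_{n+1}$ of $E_n$. Then the same recursion gives
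\begin{equation}\label{equ:twig}
rb_1+a_{n+1}=q,\qquad\text{where } q:=r-u_1',\quad 0<q<r,\quad \gcd(q,r)=1 .
\end{equation}

A non-cyclic quotient point is called a \emph{fork}. Its graph has a central curve and three branches, with determinants $(r_1,r_2,r_3)=(2,2,r)$ in \emph{type D}, and $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$ in \emph{type E} \cite{Bri68}.

\begin{lem}\label{lem:fork}
Let $x$ be an essential fork. The central curve has log discrepancy $1/n$ for an integer $n\geq2$. The tips have coefficients $\beta_i=(q_i-1/n)/r_i$, with $q_i$ as in \eqref{equ:twig}, and
\begin{equation}\label{equ:gfork}
g_x(k)=\fl{k\beta_1}+\fl{k\beta_2}+\fl{k\beta_3}+\fl{k/n}-(k-1).
\end{equation}
In type D, $\sigma_x=\beta_3=d/n$ with $\gcd(d,n)=1$. In type E, $n$ is odd and $nq_i\equiv1\pmod{r_i}$ for all $i$, with one exception: if $r_2=r_3=3$ and $\{q_2,q_3\}=\{1,2\}$, then $n$ is an odd multiple of $3$.
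\end{lem}

\begin{proof}
Let $-e_0$ be the self-intersection of the central curve. Let $q_i'$ be the determinant of the $i$-th branch without its innermost curve, so that $q_iq_i'\equiv-1\pmod{r_i}$. Adjunction on the central curve gives $n=(e_0-\sum q_i'/r_i)/(\sum1/r_i-1)$. In the four cases this equals
\[
r(e_0-1)-q_3',\quad 6e_0-3-2q_2'-2q_3',\quad 12e_0-6-4q_2'-3q_3',\quad 30e_0-15-10q_2'-6q_3'.
\]
The congruences follow, and in type D we get $nq_3-1=dr$ for an integer $d$. Formula \eqref{equ:gfork} follows from $\fl t+\fl{k-t}=k-1$.
\end{proof}

\section{Riemann--Roch computations}

\begin{lem}\label{lem:saw}
Let $W$ be a smooth projective surface, and let $\Gamma=\sum E_i$ be an snc divisor with rational components, where $E_i$ meets the other components in $d_i$ points. Let $L=K_W+\sum b_iE_i$ be a $\QQ$-divisor with $L\cdot E_i=0$ for all $i$, and put $\chi_k:=\chi(K_W+\lceil kL\rceil)$. Assume that every $E_j$ with $kb_j\in\ZZ$ meets the curves $E_i$ with $kb_i\notin\ZZ$ in at most two points. Then
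\[
\chi_k-\chi_{-k}=kL^2+\sum_i(2-d_i)\saw{kb_i}.
\]
\end{lem}

\begin{proof}
Write $\lceil\pm kL\rceil=\pm kL+F_\pm$, and let $\Gamma_0$ be the sum of the $E_j$ with $kb_j\in\ZZ$. Then $F_++F_-=\Gamma-\Gamma_0$ and $F_+-F_-=-2\sum\saw{kb_i}E_i$. Since $L\cdot K_W=L^2$, Riemann--Roch gives
\begin{align*}
\chi_k-\chi_{-k}&=kL^2+\tfrac12(F_+-F_-)\cdot(K_W+F_++F_-)\\
&=kL^2+\sum_i(2-d_i)\saw{kb_i}+\sum_i\saw{kb_i}\,E_i\cdot\Gamma_0 .
\end{align*}
Let $E_j\subset\Gamma_0$. As $kL\cdot E_j=0$, the numbers $kb_i$ at the neighbours of $E_j$ have an integral sum. At most two of them are not integers and $\saw\cdot$ is odd, so $E_j$ contributes $0$ to the last sum.
\end{proof}

\begin{lem}\label{lem:push}
Let $(T,S)$ be a projective plt surface pair with $S$ reduced, possibly zero. Let $\pi\colon W\to T$ be a log resolution and $L=\pi^*(K_T+pS)$ with $p\in\QQ$. For every $k\in\ZZ$, the divisors $K_W+\lceil kL\rceil$ and $M_k:=(k+1)K_T+\lceil kp\rceil S$ have the same cohomology.
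\end{lem}

\begin{proof}
The pair $(T,\{-kp\}S)$ is klt, so
\[
K_W+\lceil kL\rceil=\lceil K_W-\pi^*(K_T+\{-kp\}S)+\pi^*M_k\rceil\geq\lfloor\pi^*M_k\rfloor,
\]
and the difference is exceptional. The direct image is therefore $\OO_T(M_k)$. The higher direct images are zero by relative Kawamata--Viehweg vanishing.
\end{proof}

\begin{lem}\label{lem:forms}
Let $W$ be a smooth projective surface with $p_g=q=0$. Let $\Gamma$ be an snc divisor with $N$ components, all rational, such that $K_W+\Gamma$ is big. Then
\[
h^0\bigl(\Omega^1_W(\log\Gamma)\otimes K_W\bigr)\geq K_W\cdot(K_W+\Gamma)+N-\rho(W).
\]
\end{lem}

\begin{proof}
Let $\Theta:=T_W(-\log\Gamma)\cong\Omega_W^1(\log\Gamma)\otimes\OO_W(-K_W-\Gamma)$. The left side is $h^2(\Theta)$, and $h^0(\Theta)=0$ by Theorem~\ref{thm:BS}. The quotient $T_W/\Theta$ is the sum of the normal bundles of the components $E_i$ of $\Gamma$. Thus
\[
h^2(\Theta)\geq\chi(\Theta)=2K_W^2-10-\sum(E_i^2+1)=2K_W^2-10+K_W\cdot\Gamma+N .
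\]
Now use Noether's formula $K_W^2=10-\rho(W)$.
\end{proof}

\section{The pair attached to an effective divisor}\label{sec:pair}

From now on $X$ is as in \S\ref{ss:notation}.

\begin{consthm}\label{ct:pair}
Let $M\equiv\mu K_X$ be a nonzero effective Weil divisor on $X$. Let $\varphi\colon Y'\to X$ be a log resolution of $(X,M)$, and let $\Gamma'$ be the reduced divisor $\varphi^{-1}(M)\cup\operatorname{Exc}(\varphi)$. Then $(Y',\Gamma')$ has a log canonical model $\psi\colon(Y',\Gamma')\to(T,S)$. For the components $S_j$ of $S$ put
\[
\lambda_j:=(K_T+S)\cdot S_j\geq\tfrac1{42},\qquad t_j:=a(S_j,X)+\tfrac1\mu\operatorname{ord}_{S_j}M>0,
\]
and let $V:=(K_T+S)^2$. The following hold.
\begin{enumerate}
\item $S$ is nonempty and connected, and $T\setminus S\cong X\setminus M$. In particular $T$ is klt, and the $S_j$ span $N^1(T)$.
\item $\psi^*(K_T+S)\geq\varphi^*(K_X+\epsilon M)$ for $0<\epsilon\ll1$.
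\item $K_T+S\equiv\sum t_jS_j$ and $V=\sum t_j\lambda_j\leq(1+\mu)^2v$.
\item If $M\in|mK_X|$, then $l_j:=mt_j$ is an integer and $m(K_T+S)\sim\sum l_jS_j$.
\item Assume $t_j<1$ for all $j$. Then $H^0(\Omega^1_W(\log\Gamma)\otimes K_W)=0$ for every resolution $W\to T$ and every snc divisor $\Gamma$ on $W$ with pushforward $S$.
\end{enumerate}
\end{consthm}

\begin{proof}
We have
\begin{equation}\label{equ:logdisc}
K_{Y'}+\Gamma'=\varphi^*K_X+\sum_{F\subset\Gamma'}a(F,X)F,
\end{equation}
and all $a(F,X)$ are positive. So $K_{Y'}+\Gamma'\geq\varphi^*(K_X+\epsilon M)$, and the right side is nef and big. Hence the model exists, and the positive part $P=\psi^*(K_T+S)$ of $K_{Y'}+\Gamma'$ satisfies (2).

The divisor $P-\varphi^*K_X$ is effective and supported on $\Gamma'$. So $P$ is positive on every curve outside $\Gamma'$. Over $X\setminus M$ this divisor is exceptional and $\varphi$-nef, hence zero. Thus $\psi$ contracts only components of $\Gamma'$, and over $X\setminus M$ it contracts the same curves as $\varphi$. Since $M$ is ample, $\varphi^{-1}(M)$ is connected and cannot be contracted to a point. This proves (1).

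Pushing \eqref{equ:logdisc} forward to $T$ and using $\varphi^*K_X\equiv\frac1\mu\varphi^*M$ gives $K_T+S\equiv\sum t_jS_j$. Volumes do not decrease under pushforward, so $V\leq(K_X+M)^2$. This proves (3). In (4) the divisor $\varphi^*M-m\varphi^*K_X$ is principal, so its pushforward $\sum l_jS_j-m(K_T+S)$ is principal too.

In (5), $-K_T\equiv\sum(1-t_j)S_j$ is big, because $\sum t_jS_j$ is ample. A nonzero section would give a nonzero map $\OO_T(-K_T)\to\Omega_T^{[1]}(\log S)$, contrary to Theorem~\ref{thm:BS}.
\end{proof}

\begin{cor}\label{cor:P4}
We have $P_1=\dots=P_4=0$ and $p_g(Y)=q(Y)=0$.
\end{cor}

\begin{proof}
If $P_m>0$, then (3) and (4) give $(m+1)^2v\geq V\geq1/(42m)$. For $m\leq4$ this means $v\geq1/4200$, which is false. In particular $p_g(Y)=0$, so the Albanese image of $Y$ has dimension at most one. The Albanese map factors through $X$, and $X$ has no map onto a curve because $\rho(X)=1$. So $q(Y)=0$.
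\end{proof}

\begin{cor}\label{cor:diff}
With sums over the essential points,
\begin{equation}\label{equ:diff}
v+\sum\sigma_x=s-1,\qquad P_{k+1}-P_k=k(s-1)-s-\sum g_x(k)\quad(k\geq2).
\end{equation}
Moreover $K_Y\cdot(K_Y+D)=s-1$, and $s\geq2$.
\end{cor}

\begin{proof}
We apply Lemma~\ref{lem:saw} to $(Y,D)$ and $L=f^*K_X$. Its hypothesis needs checking only at the centre $E_j$ of a fork. If $kb_j\in\ZZ$, then the value $kb_i$ at the neighbour in the $i$-th branch lies in $\frac1{r_i}\ZZ$, and these three values have an integral sum. For the triples $(2,2,r)$ and $(2,3,r)$ with $r\leq 5$ in the latter, this forces one of them to be an integer.

By Lemma~\ref{lem:push} and Serre duality, $\chi_k=\chi((k+1)K_X)$ and $\chi_{-k}=\chi(kK_X)$. Since $\sum(2-d_i)=2$ on a tree, we obtain
\[
\chi((k+1)K_X)-\chi(kK_X)=k\Bigl(v+\sum\sigma_x\Bigr)-s-\sum g_x(k).
\]
We have $\chi(K_X)=1$, $\chi(kK_X)=P_k$ for $k\geq2$, $P_2=0$ and $g_x(1)=0$. This gives \eqref{equ:diff}. Finally $v=L\cdot(K_Y+D)=K_Y\cdot(K_Y+D)-\sum\sigma_x$, and $s\geq 2$ because $v$ and the $\sigma_x$ are positive.
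\end{proof}

\section{Reduction to two essential points}\label{sec:two}

\begin{thm}\label{thm:two}
We have $s=2$.
\end{thm}

\begin{proof}
Suppose that $s\geq3$, and write $K=K_Y$. By Lemma~\ref{lem:forms} and Corollary~\ref{cor:diff},
\[
h^0(\Omega^1_Y(\log D)\otimes K)\geq s-2>0 .
\]
Let $\omega$ be a nonzero section, and let $Z$ be the divisorial part of its zero scheme.

\medskip

\noindent\textbf{Step 1.} We show that $Z$ is $f$-exceptional. Otherwise $M:=f_*Z\equiv\mu K_X$ is nonzero. The form $\omega$ gives a nonzero map $\OO_X(M-K_X)\to\Omega_X^{[1]}$, so $\mu\leq1$ by Theorem~\ref{thm:BS}. In Construction-Theorem~\ref{ct:pair} we then have $t_j\leq42V\leq168v<1$ for all $j$. But $\omega$ pulls back to a nonzero section of $\Omega^1_{Y'}(\log\Gamma')\otimes K_{Y'}$, which contradicts part (5).

\medskip

\noindent\textbf{Step 2.} We show that $K^2\geq-2$. Since $K$ is $f$-nef, $U^2+K\cdot U$ does not decrease when an integral exceptional divisor $U$ is replaced by its positive part. So $U^2+K\cdot U\leq0$ for all such $U$, by Theorem~\ref{thm:artin}. Over each singular point we have $D^2+K\cdot D=-2$. Therefore, over each point where $Z\neq0$,
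\[
2Z\cdot(Z-D)=(Z^2+K\cdot Z)+\bigl((D-Z)^2+K\cdot(D-Z)\bigr)+2\leq0 .
\]
The bundle $\Omega_Y^1(\log D)\otimes\OO_Y(K-Z)$ has a section with isolated zeros, so its second Chern class is non-negative. The topological Euler characteristic $e(Y\setminus D)$ is at most $3-s$. Hence
\begin{align*}
0&\leq e(Y\setminus D)+(K-Z)\cdot(2K+D-Z)\\
&\leq(3-s)+K^2+(s-1)-3K\cdot Z+Z\cdot(Z-D)\leq K^2+2 .
\end{align*}
So $D$ has $9-K^2\leq11$ components, and $\sum(e_i-2)=K\cdot D=s-1-K^2\leq s+1$.

\medskip

\noindent\textbf{Step 3.} We show that $s\leq4$. We have $v=K^2+\sum(e_i-2)b_i$, and $K\cdot D\geq s$. The $b_i$ do not increase on passing to a subgraph. They equal $\frac13$ on $[3]$, and $\frac12$ on $[4]$ and on $[3,2,\dots,2,3]$. If $K\cdot D=s$, this gives $v\geq-1+s/3$. If $K\cdot D=s+1$, it gives $v\geq-2+1+(s-1)/3$. In both cases $s\leq 4$.

\medskip

\noindent\textbf{Step 4.} We bound the denominator of $v$. Let $N\leq11$ be the number of curves over the essential points, and let $\delta$ be their determinant. Then $\delta v\in\ZZ$. Root each of the $s$ trees at a curve with $e_i\geq3$, and diagonalize starting from the leaves. We get $\delta=\prod p_i$, where $0<p_i=e_i-\sum1/p_j\leq e_i$ and $j$ runs over the children of $i$. At least $N-s-1$ of the non-roots are $(-2)$-curves, so
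\[
\sum p_i\leq 2N+s+1-\tfrac12(N-s-1)\leq\tfrac32(N+5).
\]
Append $11-N$ factors $\frac32$. The inequality of arithmetic and geometric means gives
\[
\delta\leq(24/11)^{11}<2^{11}\exp(1)<5568 .
\]
So $v>1/5568$, a contradiction.
\end{proof}

Let $x,y$ be the two essential points, and put $g:=g_x+g_y$. Now \eqref{equ:diff} reads
\begin{equation}\label{equ:two}
\sigma_x+\sigma_y=1-v,\qquad P_{k+1}-P_k=k-2-g(k)\quad(k\geq2).
\end{equation}
From here on, $m$ is the least positive integer with $P_m>0$.

\section{The first nonzero plurigenus}\label{sec:nonvanishing}

This section is elementary, and its goal is the following statement.

\begin{thm}\label{thm:nonvanishing}
Assume that $m\geq15$. Then $m\leq19$, the points $x$ and $y$ are cyclic, and the coefficients $\beta_1,\dots,\beta_4$ at the four ends of their chains, suitably ordered, lie in one of the boxes
\begin{align*}
\mathrm{(I)}\quad&[\tfrac25,\tfrac5{12}]\times[\tfrac27,\tfrac3{10}]\times[\tfrac16,\tfrac2{11}]\times[\tfrac19,\tfrac18],\\
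\mathrm{(II)}\quad&[\tfrac13,\tfrac38]\times[\tfrac14,\tfrac27]\times[\tfrac15,\tfrac29]\times[\tfrac2{13},\tfrac16].
\end{align*}
\end{thm}

If $m\geq15$, then \eqref{equ:two} and $P_{15}\geq0$ give
\begin{equation}\label{equ:pattern}
g(k)=k-2\quad(2\leq k\leq13),\qquad g(14)\leq12 .
\end{equation}

\begin{defn}
A real number $\pA>1$, called a \emph{period}, \emph{hits} the integer $k$ if a positive multiple of $\pA$ lies in $(k-1,k]$. Thus $\lfloor k/\pA\rfloor$ counts its hits up to $k$.

An essential point $x$ is \emph{split} if $g_x(k)=\fl{k\beta}+\fl{k\beta'}$ for all $k$, where $\beta,\beta'\in(0,1)$ are fractions with the same denominator.
\end{defn}

Cyclic points are split, with $\beta,\beta'$ the end coefficients. For a split point, move $\beta$ slightly up and $\beta'$ slightly down to irrational numbers, and take reciprocals. We obtain two irrational periods whose hits are counted by $g_x(k)$ for $k\leq18$.

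\subsection{Two split points}

\begin{lem}\label{lem:start}
Let $\pA\leq\pB\leq\pC\leq\pD$ be periods. Assume that, for $2\leq k\leq6$, none of $k/\pA,\dots,k/\pD$ is an integer and their integer parts add up to $k-2$. Then
\[
2<\pA<3<\pB<4<\pC<6<\pD,\qquad\text{and}\qquad \pC>5\iff\pA<\tfrac52 .
\]
The inequality $3<\pB<4$ needs the hypothesis only for $k\leq4$.
\end{lem}

\begin{proof}
The integer $2$ is not hit, and each of $3,\dots,6$ is hit once. So $\pA$ hits $3$. As $2\pA>4$, the period $\pB$ hits $4$. As $4<2\pA<6$ and $3\pA,2\pB>6$, the hits at $5$ and $6$ come from $2\pA$ and $\pC$.
\end{proof}

\begin{lem}\label{lem:split}
Assume that $m\geq15$ and that $x,y$ are split. Then $m\leq19$, and their four fractions lie in box \textup{(I)} or \textup{(II)}.
\end{lem}

\begin{proof}
Let $\pA,\pB,\pC,\pD$ be the four irrational periods, ordered as in Lemma~\ref{lem:start}. By \eqref{equ:pattern}, each of $3,\dots,13$ is hit exactly once, and $14$ is hit at most once. We write, for instance, $2\pB\to7$ for $6<2\pB<7$.

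\smallskip

\noindent\textbf{Case 1.} $\pC>5$ and $\pA<\frac52$. Then $3\pA$ and $2\pB$ account for $7$ and $8$. If $3\pA\to7$ and $2\pB\to8$, then $5\pA,3\pB,2\pC$ all lie in $(10,12)$, which is one hit too many. So $2\pB\to7$ and $3\pA\to8$. This forces, in turn,
\[
4\pA\to10,\quad \pD\to9,\quad 3\pB\to11,\quad 2\pC\to12,\quad 5\pA\to13 .
\]
Thus $\pA\in(\frac{12}5,\frac52)$, $\pB\in(\frac{10}3,\frac72)$, $\pC\in(\frac{11}2,6)$ and $\pD\in(8,9)$, which gives box (I). Here $g(16)=6+4+2+1=13$, so $P_{17}>0$.

\smallskip

\noindent\textbf{Case 2.} $\pC<5$ and $\pA>\frac52$. Then $2\pB\in(6,8)$, $3\pA\in(\frac{15}2,9)$ and $2\pC\in(8,10)$.

If $\pD>8$, we get in turn $2\pB\to7$, $3\pA\to8$, $4\pA\to11$, $3\pB\to10$, $2\pC\to9$. Then $5\pA,4\pB,3\pC$ all lie in $(12,14)$, which is too many.

If $\pD\to8$, we get $2\pB\to7$, $3\pA\to9$, $2\pC\to10$, $3\pB\to11$. Then $4\pA<12$ and $5\pA,4\pB,3\pC,2\pD>13$, so $13$ is not hit.

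Hence $\pD\to7$, and we get $2\pB\to8$, $3\pA\to9$, $2\pC\to10$, $2\pD\to13$. Thus $\pA\in(\frac83,3)$, $\pB\in(\frac72,4)$, $\pC\in(\frac92,5)$ and $\pD\in(6,\frac{13}2)$, which gives box (II). If $\pB<\frac{15}4$, then $g(15)=5+4+3+2=14$, so $P_{15}=P_{16}+1>0$. Otherwise $g(18)=6+4+3+2=15$, so $P_{19}>0$.
\end{proof}

\subsection{Forks}

We use the notation of Lemma~\ref{lem:fork}. Call an essential fork \emph{small} if it has type D with $n\leq5$ or type E with $n\leq7$. By that lemma, the quadruples $(\beta_1,\beta_2,\beta_3,\frac1n)$ of the small forks are
\[
(\tfrac{n-1}{2n},\tfrac{n-1}{2n},\tfrac dn,\tfrac1n),\qquad
(\tfrac13,\tfrac29,\tfrac59,\tfrac13),\qquad
(\tfrac25,\tfrac35,\tfrac15\text{ or }\tfrac35,\tfrac15),\qquad
(\tfrac37,\tfrac27,\tfrac27\text{ or }\tfrac47\text{ or }\tfrac57,\tfrac17).
\]
If two entries add up to $1$, then the fork is split by \eqref{equ:gfork}. So each small fork is of one of three kinds.
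\begin{enumerate}[label=(\alph*)]
\item It is split, and its two fractions have the same denominator, which is at most $8$.
\item All four entries are less than $\frac12$, so $g_x(2)=-1$. These are the forks of type D with $d/n\in\{\frac13,\frac14,\frac15,\frac25\}$ and the fork $(\frac37,\frac27,\frac27,\frac17)$. The entries have a common denominator $I$ with $3\leq I\leq8$.
\item It is $(\frac13,\frac29,\frac59,\frac13)$. Here $\sigma_x=\frac49$, and $g_x(2),\dots,g_x(10)$ are $0,0,1,1,2,2,2,3,4$.
\end{enumerate}
For any essential fork and $k<n$, formula \eqref{equ:gfork} becomes
\begin{equation}\label{equ:stable}
g_x(k)=\sum_{i=1}^3\lceil kq_i/r_i\rceil-k-2 .
\end{equation}

\begin{lem}\label{lem:onefork}
Assume that $m\geq15$, that $y$ is split, and that $x$ is a fork. Then $x$ is of kind \textup{(a)}.
\end{lem}

\begin{proof}
\noindent\textbf{Case 1.} \emph{$x$ is of kind \textup{(b)} or \textup{(c)}.} In (b) we have $g_y(2)=1$, so $y$ has a period less than $2$. Also $g_x(I+1)-g_x(I-1)=2$, so $y$ hits neither $I$ nor $I+1$. This is impossible for such a period.

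In (c) the hits of $y$ up to $10$ are $3,5,7,8$. The period that hits $3$ does not hit $6$, so it lies in $(2,\frac52)$. Then it hits $9$ or $10$, a contradiction.

\smallskip

\noindent\textbf{Case 2.} \emph{Type E, with $3\mid n$ and $n\geq9$.} By \eqref{equ:stable}, $g_x(7)-g_x(6)=2$. So $g_y(7)<g_y(6)$, which is impossible.

\smallskip

In the remaining cases we write $g_x(k)=\xi(k)+\lfloor k\beta\rfloor$ in a stated range of $k$, where $\beta$ is an irrational number close to $\beta_3$. Together with the periods of $y$, the period $1/\beta$ gives three periods $\pA\leq\pB\leq\pC$. By \eqref{equ:pattern}, their number of hits at $k$ is
\[
\nu(2)=-\xi(2),\qquad\nu(k)=1-\xi(k)+\xi(k-1)\quad(3\leq k\leq13).
\]

\noindent\textbf{Case 3.} \emph{Type D, with $n\geq6$.} For $k<2n$, put $\xi(k)=-1$ if $k\leq n$ is even or $k>n$ is odd, and $\xi(k)=0$ otherwise. This agrees with \eqref{equ:gfork}. At $k=n$, where $g_x(n)=d-1$, we need to take $\beta>\beta_3$ for $n$ even and $\beta<\beta_3$ for $n$ odd.

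Now $\nu(2),\dots,\nu(6)$ are $1,0,2,0,2$, so $\pA<2$, $\pB\to4$ and $\pC\to6$. Neither $\pB$ nor $\pC$ hits $9$. This excludes $n=6,7$, for which $\nu(9)=2$. For $n\geq8$ we have $\nu(7)=0$, so $\pB>\frac72$. Then all three periods have a multiple in $(10,12)$, whereas $\nu(11)+\nu(12)\leq2$.

\smallskip

\noindent\textbf{Case 4.} \emph{Type E, with $n\equiv5\pmod6$ and $n\geq11$.} For $k\leq10$ we have $\xi(k)=\lceil k/2\rceil+\lceil2k/3\rceil-k-1$, so
\[
\nu(2),\dots,\nu(10)=0,1,1,0,2,0,1,1,1 .
\]
The values up to $\nu(7)$ give $\pA\in(\frac52,3)$, $\pB\in(\frac72,4)$ and $\pC\in(5,6)$. Then $10$ is not hit, a contradiction.

\smallskip

\noindent\textbf{Case 5.} \emph{Type E, with $n\equiv1\pmod6$ and $n\geq13$.} Take $\beta<\beta_3$. For $k\leq13$ we have $\xi(k)=\lceil k/2\rceil+\lceil k/3\rceil-k-1$, so
\[
\nu(2),\dots,\nu(13)=1,1,1,1,2,0,2,1,1,1,2,0 .
\]
Thus $\pA<2<\pB$. The integers $k\geq2$ missed by $\pA$ are those hit by $\pA^*:=\pA/(\pA-1)>2$, and they include $7$ and $13$. Hence $j\pA^*\in(6,\frac{13}2)$ for some $j\in\{1,2,3\}$. Accordingly, the hits of $\pB$ and $\pC$ up to $13$, each occurring once, are
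\[
\{6,8,12\},\qquad\{4,6,8,10,12\},\qquad\text{or}\qquad\{3,5,6,8,9,11,12\}.
\]
For $j=2$ we get $\pB\in(\frac72,4)$ and $\pC\in(5,6)$, so $10$ is not hit. For $j=3$ we have $\pC>4$, so $\pB$ has five hits up to $12$. Then $\pB<\frac{12}5$, hence $4\pB\to9$, hence $3\pB\to7$, which is false. For $j=1$ we get $1/\pA>\frac56$, $1/\pB<\frac2{11}$ and $1/\pC<\frac17$. None of these can be $\beta$, because $\frac2{11}<\frac{12}{65}\leq\beta_3<\frac45$.
\end{proof}

\begin{lem}\label{lem:twoforks}
If $m\geq15$, then $x$ or $y$ is split.
\end{lem}

\begin{proof}
Otherwise both are forks. A fork with $n\geq6$ has $g_x(6)\leq g_x(5)$, by \eqref{equ:stable} in type E and by the formula for $g_x$ in Case~3 above in type D. Since $g(6)>g(5)$, we may assume that $y$ has $n\leq5$. Then $y$ is of kind (b) or (c), and $\sigma_y$ has denominator $3$, $4$, $5$ or $9$. Now let $n$ refer to $x$. As $3n\sigma_x\in\ZZ$, \eqref{equ:two} gives $v\geq1/(27n)$, so $n\geq236$.

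Suppose that $x$ has type E. The fraction $\sum q_i/r_i-1$ has denominator $2$, $6$, $12$ or $30$, so it differs from $1-\sigma_y$ by at least $1/270$. But it lies within $1/(6n)$ of $\sigma_x=1-\sigma_y-v$, and $1/(6n)+v<1/1000$.

So $x$ has type D. Then $g_x(2)\leq0$ and $g_x(8)\leq g_x(7)$. The first inequality forces $y$ to be of kind (c). Then $g(8)\leq g(7)$, contrary to \eqref{equ:pattern}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonvanishing}]
By Lemmas~\ref{lem:onefork} and~\ref{lem:twoforks}, each of $x,y$ is cyclic or of kind (a). So Lemma~\ref{lem:split} applies. The fractions of denominator at most $8$ in the four intervals are $\frac25,\frac27,\frac16,\frac18$ for (I), and $\frac13,\frac38,\frac14,\frac27,\frac15,\frac16$ for (II). No denominator is repeated within a list, so kind (a) does not occur.
\end{proof}

\section{The large degree case}\label{sec:large}

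\begin{thm}\label{thm:large}
We have $m\leq14$.
\end{thm}

\begin{proof}
Otherwise Theorem~\ref{thm:nonvanishing} applies. The four end coefficients are distinct. So both chains have length at least $2$ and determinant at least $5$, and neither is of the form $[2,e,2]$. By concavity, $b_i\geq\frac19$ on both chains.

Let $C\equiv\mu K_X$ be a component of a member of $|mK_X|$. Since $\mu\leq19$,
\begin{equation}\label{equ:tiny}
0<\kappa:=K_X\cdot C<0.003,\qquad 0<\eta:=(K_X+C)\cdot C<0.06 .
\end{equation}
Write $f^*C=\widetilde C+\sum w_iE_i$.

\medskip

\noindent\textbf{Step 1.} We show that $\widetilde C$ is a $(-1)$-curve with $\widetilde C\cdot D=2$. Since $\kappa\equiv B\cdot\widetilde C\pmod\ZZ$, the curve $\widetilde C$ meets the two chains at least twice, counted with multiplicity. We have
\[
\eta=2p_a(\widetilde C)-2+\sum(b_i+w_i)\,\widetilde C\cdot E_i .
\]
If $\widetilde C$ meets a curve $E_i$ in one of the two chains, then $b_i+w_i\geq1+(u_iu_i'-u_i-u_i')/r\geq1-1/r\geq\frac45$. If it meets a curve $E_i$ over a Du Val point, then $w_i\geq\frac12$. A third intersection, or $p_a(\widetilde C)>0$, would therefore give $\eta\geq0.1$. So $\widetilde C\cong\PP^1$, and it meets $D$ just twice, in curves $E_i,E_j$ of the two chains, possibly with $i=j$. The integer $K_Y\cdot\widetilde C=\kappa-b_i-b_j$ must be $-1$. Thus
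\[
a_i+a_j=1-\kappa,\qquad\eta=(w_i-a_i)+(w_j-a_j).
\]
The curves $E_i,E_j$ are not both tips, since tips have coefficient at most $\frac5{12}$.

\medskip

\noindent\textbf{Step 2.} We show that $\widetilde C$ joins an inner curve of one chain to a tip of the other. Suppose that $E_i,E_j$ lie in the same chain, with $i\leq j$. Then
\[
r\eta=(u_i-1)(u_i'+u_j')+(u_j'-1)(u_i+u_j).
\]
If $u_i,u_j'\geq2$, then $\eta\geq a_i+a_j$, which is false. By symmetry we may assume that $u_j'=1$. Then $r\eta=(u_i-1)(u_i'+1)\geq\max\{2,ra_i-1\}$, so $a_i\leq\frac32\eta$. Hence $b_j=a_i+\kappa<\frac19$, which is also false.

So $E_i$ and $E_j$ lie in different chains, and $a_i=(1/u_i+1/u_i')w_i$. If $E_i$ is not a tip, this gives $w_i\geq\frac65a_i$. If neither curve were a tip, we would get $\eta\geq(1-\kappa)/5$, contrary to \eqref{equ:tiny}.

\medskip

\noindent\textbf{Step 3.} Let $E_i$ be the inner curve, and put $u=u_i$ and $u'=u_i'$. Let $E_j$ be the tip, with coefficient $\beta=a_i+\kappa$. Let $r$ be the determinant of the chain of $E_j$, and let $r-t$ be the determinant of that chain without $E_j$. Then $\beta=(t-1)/r$, the integers $u,u',t$ are at least $2$, and
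\[
C^2=w_i+w_j-1=a_i\frac{uu'}{u+u'}-\beta\frac t{t-1}.
\]
Since $C^2=\eta-\kappa$, this gives
\begin{equation}\label{equ:Phi}
(\beta-\kappa)\Phi\leq\eta+\kappa<0.063,\qquad\text{where }\Phi:=\frac{uu'}{u+u'}-\frac t{t-1}.
\end{equation}
Attach $\varrho=u$ and $\varrho=u'$ to the corresponding tips of the chain of $E_i$, and attach $\varrho=t$ to the other tip of the chain of $E_j$. The coefficient $\beta'$ of each of these three tips satisfies
\begin{equation}\label{equ:rho}
\varrho\beta'+\beta\in\ZZ+[0,0.003].
\end{equation}
For the first two this is \eqref{equ:twig}. For the third, $\beta'=1-(1+q')/r$ with $tq'\equiv-1\pmod r$, so $t\beta'+\beta\in\ZZ$.

Substituting the intervals of Theorem~\ref{thm:nonvanishing} in \eqref{equ:rho} for $\varrho=2,\dots,6$ gives the lower bounds in Table~\ref{table:boxes}. For example, in box (I) with $\beta=\beta_3$ we have $2\beta_2+\beta_3<1$, $3\beta_2+\beta_3>1.02$, $6\beta_2+\beta_3<2$ and $6\beta_4+\beta_3<1$.

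\begin{table}[htbp]
\centering
\small
\renewcommand{\arraystretch}{1.15}
\caption{Lower bounds in Step 3. The bounds for $\varrho$ refer to the three tips other than $\beta$, in order of increasing index.}\label{table:boxes}
\begin{tabular}{|c||c|c|c||c|c|c|}
\hline
&\multicolumn{3}{c||}{\textbf{Box (I)}}&\multicolumn{3}{c|}{\textbf{Box (II)}}\\\hline
$\beta$&$\varrho$&$\Phi$&$(\beta-\kappa)\Phi$&$\varrho$&$\Phi$&$(\beta-\kappa)\Phi$\\\hline
$\beta_1$&$2,5,5$&$5/28$&$0.070$&$4,3,4$&$8/21$&$0.125$\\\hline
$\beta_2$&$4,4,4$&$2/3$&$0.188$&$2,7,7$&$7/18$&$0.096$\\\hline
$\beta_3$&$2,7,7$&$7/18$&$0.0636$&$4,3,4$&$8/21$&$0.075$\\\hline
$\beta_4$&$5,3,5$&$5/8$&$0.067$&$5,3,4$&$13/28$&$0.070$\\\hline
\end{tabular}
\end{table}

The function $\Phi$ increases in each variable. Among the orderings of a triple in the table, it is least when $t$ is the largest entry. This gives the remaining columns, and every entry in the columns $(\beta-\kappa)\Phi$ contradicts \eqref{equ:Phi}.
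\end{proof}

\section{The small degree case}\label{sec:small}

Fix $G\in|mK_X|$, and let $(T,S)$ be the pair attached to $G$ by Construction-Theorem~\ref{ct:pair}. Since $m\leq14$,
\begin{equation}\label{equ:budget}
V\leq\frac{(m+1)^2}{6351}<\frac1{28},\qquad\sum l_j\lambda_j=mV\leq\frac{m(m+1)^2}{6351}<\frac12 .
\end{equation}
Let $\pi\colon W\to T$ be the minimal resolution, and let $\Gamma$ be the reduced preimage of $S\cup\operatorname{Sing}T$.

\subsection{The shape of the boundary}

\begin{lem}\label{lem:duval}
Assume that $S$ is a tree of smooth rational curves and that $l_j<m$ for all $j$. Then $K_W\cdot(K_W+\Gamma)=0$, and $T\setminus S$ has only Du Val singularities. In particular, if $R(K_T+S)$ is Cartier along $S$ for a positive integer $R$, then $RV\in\ZZ$.
\end{lem}

\begin{proof}
The components of $\Gamma$ span $N^1(W)$. So Lemma~\ref{lem:forms} and Construction-Theorem~\ref{ct:pair}(5) give $K_W\cdot(K_W+\Gamma)\leq0$. Let $s'$ be the number of essential points of $T\setminus S$. Then $\lceil\pi^*(K_T+S)\rceil=K_W+\Gamma_1$, where $\Gamma_1$ consists of $1+s'$ disjoint trees of rational curves and $\Gamma-\Gamma_1$ consists of $(-2)$-curves. By Kawamata--Viehweg vanishing,
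\[
0\leq\chi(2K_W+\Gamma_1)=K_W\cdot(K_W+\Gamma)-s' .
\]
So both terms on the right are zero.
\end{proof}

\begin{lem}\label{lem:triangle}
The pair $(T,S)$ is plt, $S\cong\PP^1$, and $S$ contains exactly three singular points of $T$.
\end{lem}

\begin{proof}
We have $0<\lambda_j<\frac12$. By Theorem~\ref{thm:adj}, the normalization of $S_j$ is rational, and its different has at most one coefficient $1$. So $S$ is one smooth rational curve, or two meeting at one point. If the different on $S_j$ has a coefficient $1$, then it has exactly two other points. If not, then it has three or four points, and in the latter case two of them have order $2$.

Suppose that the lemma fails. Then each $\lambda_j$ has the form $1-1/r_j-1/r_j'\geq\frac16$, where $r_j,r_j'$ are the orders of two points on $S_j$. Moreover $R(K_T+S)$ is Cartier along $S$, where $R$ is the least common multiple of $2$ and all $r_j,r_j'$. As $l_j/m\leq6V<1$, Lemma~\ref{lem:duval} and \eqref{equ:budget} give $R>28$.

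Since $\sum\lambda_j<\frac12$, few possibilities remain. If $S$ is irreducible, the pair of orders is $\{3,5\}$ or $\{2,r\}$ with $r\geq15$. If $S$ is reducible, the pairs are $\{2,3\}$ and $\{2,5\}$. In all cases $\sum\lambda_j\geq\frac{13}{30}>13\cdot14^2/6351$. By \eqref{equ:budget}, $m=14$ and all $l_j=1$, so $S\sim14(K_T+S)$.

In each case $S$ contains a plt point of order $2$ or a point as in Theorem~\ref{thm:adj}(3). At that point $S$ is smooth and Cartier while $T$ is singular, which is absurd.
\end{proof}

We now drop the index $j$. Let $r_1,r_2,r_3$ be the orders of the three points. Then
\[
\lambda=1-\sum1/r_i,\qquad V=l\lambda/m,\qquad m(K_T+S)\sim lS .
\]

\begin{lem}\label{lem:volume}
The divisor $S$ is exceptional over $X$. Let $h\colon Z\to X$ extract it as a curve $E$. Then $G=jC$ for a prime divisor $C$, and there is a morphism $\tau\colon Z\to T$ that contracts exactly the strict transform of $C$, again denoted by $C$. Its image is one of the three points, say the one of order $r_3$. Write
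\[
\tau^*(K_T+S)=K_Z+E+\gamma C,\qquad\mu:=\frac mj,\qquad\theta:=\frac1{r_1}+\frac1{r_2},\qquad\theta':=1-\frac1{r_3}.
\]
Then $0<\gamma\leq\theta'$ and
\begin{equation}\label{equ:volume}
V\leq(1+\mu\theta)(1+\mu\gamma)\,v .
\end{equation}
Moreover $l<m$.
\end{lem}

\begin{proof}
Note first that if $l\geq m$, then $\lambda\leq V<\frac1{24}$, so the three orders are $2,3,7$.

If $S$ were a component of $G$, then $l>m$, and $X\dashrightarrow T$ would be a morphism, hence an isomorphism. So $42S$ would be Cartier and $\frac1{42}\leq K_X\cdot S\leq mv$, which is false. Thus $S$ is exceptional, and $Z$ exists by Theorem~\ref{thm:artin}. The map $\tau\colon Z\dashrightarrow T$ is a morphism, and it contracts exactly the components of $G$. Since $\rho(Z)=2$, there is one such component, and $\rho(T)=1$.

By Construction-Theorem~\ref{ct:pair}(2), $\gamma>0$. So $(Z,E)$ is plt and $E\cong S$. The curve $C$ meets $E$ at a single point, of some order $r_0\geq1$, and $C\cdot E\geq1/r_0$. Comparing adjunction on $E$ and on $S$ gives $\gamma\,C\cdot E=1/r_0-1/r_3$, where $r_3$ is the order of $\tau(C)$. Hence $\tau(C)$ is singular and $\gamma\leq\theta'$.

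Put $a:=a(E,X)$, $w:=\operatorname{ord}_EG$ and $e:=-E^2$. Then $ae=-(K_Z+E)\cdot E=\theta-1+1/r_0\leq\theta/r_0$, because $\theta<1$. Also $we=jC\cdot E\geq j/r_0$. So $ma/w\leq\mu\theta$. Computing $h^*K_X\cdot\tau^*(K_T+S)$ on $X$ and on $T$ gives $(1+\mu\gamma)v=w\lambda/m$. As $l=ma+w$, we obtain
\[
V=(1+ma/w)(1+\mu\gamma)v,
\]
and \eqref{equ:volume} follows. We also record that
\begin{equation}\label{equ:crepant}
\tau^*\bigl(K_T+(1-\tfrac lm)S\bigr)=K_Z+(1-\tfrac lm)E-\tfrac1\mu C,
\end{equation}
because the right side is $h^*(K_X-\frac1mG)\equiv0$.

Finally, suppose that $l\geq m$. Then \eqref{equ:volume} gives $6351\,l/(42m)\leq(1+\frac56\mu)(1+\frac67\mu)$. This forces $\mu=m=14$ and $l\leq15$. The point of order $2$ shows that $l$ is even, so $l=14$. By \eqref{equ:crepant}, $C$ then has discrepancy $\frac1{14}$ over a point of $T$ of order at most $7$, which is impossible.
\end{proof}

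\subsection{The numerical possibilities}

\begin{thm}\label{thm:small}
We have $v=1/6351$. Moreover $m=11$, $l=j=1$, $\{r_1,r_2\}=\{2,5\}$, $r_3=7$ and $\gamma=\frac67$.
\end{thm}

\begin{proof}
Put $p:=1-l/m$ and $L:=\pi^*(K_T+pS)$. Then $mL$ is integral and $mL\sim0$. Let $n_i/m$ be the coefficient of $L-K_W$ at the tip of $\Gamma$ over the point of order $r_i$. By \eqref{equ:twig}, and by $L\cdot(K_W+\Gamma)=0$ together with Lemma~\ref{lem:duval}, the $n_i$ are positive integers with
\begin{equation}\label{equ:weights}
r_in_i+l=mq_i\quad(0<q_i<r_i),\qquad n_1+n_2+n_3+l=m .
\end{equation}
Also $RV\in\ZZ$ for $R:=\operatorname{lcm}(r_1,r_2,r_3)$.

\medskip

\noindent\textbf{Step 1.} We show that $m\geq11$ and $l\leq2$. Suppose not. Then $m-l\leq11$, and $\lambda<\frac15$ by \eqref{equ:budget}.

Assume first that the orders are $2,3,r$, numbered in this way for the moment. Then \eqref{equ:weights} forces $q_1=q_2=1$ and $n_3=(m-l)/6$, so $l=m-6$ and $n_3=1$. As $r>6$, we have $q_3\geq2$ and $r\geq m+6$. Hence $V\geq(m-6)/(6(m+6))$. This exceeds $(m+1)^2/6351$ for $7\leq m\leq14$, a contradiction.

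The other triples with $0<\lambda<\frac15$ are $(2,4,r)$ with $r\leq19$, $(2,5,r)$ with $r\leq9$, $(2,6,r)$ and $(3,3,r)$ with $r\leq7$, and $(3,4,4)$.

If $m\leq10$, then $V<\frac1{52}$, so $R>52$. This leaves $(2,4,15)$, $(2,4,17)$, $(2,4,19)$, $(2,5,7)$ and $(2,5,9)$, each with $V=1/R$. Then $m/l=R\lambda$ equals $11,13,15,11,17$ respectively, which is impossible.

If $l\geq3$, then $\lambda<\frac16$ and $R>28$. This leaves $(2,4,9)$, $(2,4,11)$, $(2,5,6)$ and $(2,5,7)$, for which $m/l=\lambda/V$ is $5$, $7$, $4$ and at least $\frac{11}2$ respectively. As $m/l\leq\frac{14}3$, we get $m=12$ and $V=\frac1{30}$, contrary to \eqref{equ:budget}.

\medskip

\noindent\textbf{Step 2.} We determine the $n_i$. Let $2\leq k\leq m-2$ with $kp\notin\ZZ$, and let $M_k$ be as in Lemma~\ref{lem:push}. The divisor $M_k-K_T\equiv\{-kp\}S$ is ample, so $\chi(M_k)=h^0(M_k)$. On $Y'$ we have $\psi^*(K_T+pS)=\varphi^*(K_X-\frac1mG)\leq\varphi^*K_X$. Lemma~\ref{lem:push}, applied to both $T$ and $X$, therefore gives $h^0(M_k)\leq P_{k+1}=0$.

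So $\chi_k=0$ in Lemma~\ref{lem:saw} for $(W,\Gamma,L)$. Likewise $\chi_{-k}=\chi_{m-k}=0$. The hypothesis of that lemma holds because $kp\notin\ZZ$, and we get $\sum\saw{kn_i/m}=\saw{kp}$. No $kn_i/m$ is an integer, by \eqref{equ:weights}. Hence
\[
\sum_{i=1}^3\lfloor kn_i/m\rfloor+\lfloor kl/m\rfloor=k-2 .
\]
Apply Lemma~\ref{lem:start} to the periods $m/n_i$ and $m/l$, using only $k\leq4$ if $m=12$. The second largest of $n_1,n_2,n_3,l$ lies in $(\frac m4,\frac m3)$, which excludes $m=12$. The third lies in $(\frac m6,\frac m4)$. The largest lies in $(\frac{2m}5,\frac m2)$ if the third is less than $\frac m5$, and in $(\frac m3,\frac{2m}5)$ otherwise. So the four numbers are
\[
5,3,2,1\quad(m=11),\qquad5,4,3,1\quad(m=13),\qquad5,4,3,2\quad(m=14).
\]

\medskip

\noindent\textbf{Step 3.} We compare volumes. Since $\lambda=\theta'-\theta$, Lemma~\ref{lem:volume} gives
\[
\frac1v\leq F:=\frac m{l\lambda}(1+m\theta)(1+m\theta')=\frac ml(1+m\theta)\Bigl(m+\frac{1+m\theta}{\lambda}\Bigr).
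\]
The function $F$ strictly decreases in each $r_i$. Among the orderings of a given triple, it is greatest exactly when $r_3$ is the largest entry. Table~\ref{table:final} lists the cases with $l\leq2$. It gives the least positive solutions $r_i$ of $r_in_i\equiv-l\pmod m$ and the resulting bound for $F$.

\begin{table}[htbp]
\centering
\small
\renewcommand{\arraystretch}{1.35}
\caption{The four remaining cases, up to reordering the three points.}\label{table:final}
\begin{tabular}{|c|c|c|c|c|l|}
\hline
$m$&$l$&$n_i$&least $r_i$&least $\lambda$&upper bound for $F$\\\hline
$11$&$1$&$5,2,3$&$2,5,7$&$11/70$&$70\cdot\frac{87}{10}\cdot\frac{73}7=6351$\\\hline
$11$&$2$&$3,5,1$&$3,4,9$&$11/36$&$18\cdot\frac{89}{12}\cdot\frac{97}9<1439$\\\hline
$13$&$1$&$4,3,5$&$3,4,5$&$13/60$&$60\cdot\frac{103}{12}\cdot\frac{57}5=5871$\\\hline
$14$&$2$&$4,3,5$&$3,4,8$&$7/24$&$24\cdot\frac{55}6\cdot\frac{53}4=2915$\\\hline
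\end{tabular}
\end{table}

Since $1/v\geq6351$, we are in the first row and all the inequalities are equalities. In particular the orders are $2,5,7$ with $r_3=7$, and $\mu=m$ and $\gamma=\theta'$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{prop}\label{prop:unique}
Up to isomorphism, there is at most one klt stable surface $X$ of rank one with $K_X^2\leq1/6351$.
\end{prop}

\begin{proof}
We keep the notation of \S\ref{sec:small}, and we write $S$ also for its strict transform on $W$.

\medskip

\noindent\textbf{Step 1.} We show that $(W,\Gamma)$ is unique. By Theorem~\ref{thm:small} and \eqref{equ:weights}, the pairs $(r_i,q_i)$ are $(2,1)$, $(5,1)$ and $(7,2)$. Read outwards from $S$, the three chains are therefore
\[
[A]=[2],\qquad[B_1,B_2,B_3,B_4]=[2,2,2,2],\qquad[H_1,H_2,H_3]=[3,2,2],
\]
and $11L\sim0$ becomes
\begin{equation}\label{equ:eleven}
-11K_W\sim10S+5A+8B_1+6B_2+4B_3+2B_4+9H_1+6H_2+3H_3 .
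\end{equation}
Intersecting with $S$ gives $S^2=0$ on $W$. Then $K_W\cdot(K_W+\Gamma)=0$ gives $K_W^2=1$, so $\rho(W)=9$. Thus $T$ has no other singular points. As $-K_T$ is ample, every negative curve outside $\Gamma$ is a $(-1)$-curve.

The pencil $|S|$ is a $\PP^1$-fibration with sections $A,B_1,H_1$. The section $A$ meets each reducible fibre in a component outside $\Gamma$, which is a $(-1)$-curve of multiplicity one. All components of the fibre are $(-1)$- or $(-2)$-curves, so the fibre is a chain $[1,2,\dots,2,1]$. Since $\rho(W)=9$, there are exactly two reducible fibres:
\[
F_1+B_2+B_3+B_4+F_2\qquad\text{and}\qquad F_3+H_2+H_3+F_4 .
\]
Intersecting \eqref{equ:eleven} with the $F_i$ shows that $A$ meets $F_1$ and $F_3$, that $H_1$ meets $F_2$, and that $B_1$ meets $F_4$.

Contract $F_1,F_2,B_4,B_3,F_3,F_4,H_3$ in this order. The three sections stay disjoint and acquire self-intersection $0$. We reach $\PP^1\times\PP^1$ with three fibres $A,B_1,H_1$ of one ruling and three fibres $S,B_2,H_2$ of the other. This labelled configuration is unique up to isomorphism. The surface $W$ is recovered by blowing up prescribed nodes of it and of its total transforms. So $(W,\Gamma)$ and $(T,S)$ are unique.

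\medskip

\noindent\textbf{Step 2.} We show that the divisor $C$ over $T$ is unique. We have $a(C,T,S)=1-\gamma=\frac17$, and \eqref{equ:crepant} gives $\operatorname{ord}_CS=11\gamma+1=\frac{73}7$. The log discrepancies of $S,H_1,H_2,H_3$ for $(T,S)$ are $0,\frac17,\frac37,\frac57$. Over an lc pair with snc support, an exceptional divisor of log discrepancy less than $1$ is obtained by blowing up nodes only. Hence $C$ is the monomial valuation at $S\cap H_1$ with some weight $N$ on $S$ and weight $1$ on $H_1$. The coefficient of $H_1$ in $\pi^*S$ is $\frac37$, so $N+\frac37=\frac{73}7$ and $N=10$.

Thus $\tau\colon Z\to T$ is determined, and $X$ is the contraction of $E\subset Z$.
\end{proof}

Running the construction forwards recovers the surface of \cite[Theorem~8.2]{AL19a}.

\begin{ex}\label{ex:6351}
Construct $W$ from $\PP^1\times\PP^1$ as above. Blow up ten times along $S$, starting at $S\cap H_1$, and let $C$ be the last exceptional curve. The other components of the total transform of $\Gamma$ form two chains
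\[
[2,10,2,2,2,2]\qquad\text{and}\qquad[\underbrace{2,\dots,2}_{9},4,2,2],
\]
of determinants $87$ and $73$. Contracting them gives a klt projective surface $X$ with $\rho(X)=19-18=1$. On $X$ we have
\[
K_X\cdot C=\frac6{73}-\frac7{87}=\frac{11}{6351},\qquad C^2=\frac{10}{87}-\frac7{73}=\frac{121}{6351}.
\]
So $K_X$ is ample, and $K_X^2=(K_X\cdot C)^2/C^2=1/6351$.
\end{ex}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X$ be a stable surface of rank one with $K_X^2\leq1/6351$. It is klt by Theorem~\ref{thm:nonklt}. Its first nonzero plurigenus has degree at most $14$ by Theorem~\ref{thm:large}, so $K_X^2=1/6351$ by Theorem~\ref{thm:small}. By Proposition~\ref{prop:unique}, $X$ is the surface of Example~\ref{ex:6351}.
\end{proof}

\begin{rem}
Theorem~\ref{thm:nonklt} enters only in this last proof. It depends on \cite{LS23}, and we have not reproved it. Our claim that the argument can be checked by hand concerns the klt case, which is the case settled in \cite{LL26}.
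\end{rem}

\end{document}
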